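\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ws}{\mathsf{W}}
\newcommand{\ul}{\underline}
\newcommand{\fs}{\ul f^{\ul s}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
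\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title{Cayley's identity for Schofield semi-invariants in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that in large dimension the $b$-function (Bernstein--Sato polynomial) of every Schofield semi-invariant, of any quiver without oriented cycles, begins like that of a product of generic determinants. If $V$ is stable for a dimension vector $\beta$, the $b$-function of $c^V$ on $\Rep(Q,N\beta)$ is $(s+1)(s+2)\cdots(s+\lfloor\epsilon N\rfloor)$ times a polynomial whose roots are smaller than $-\lfloor\epsilon N\rfloor$, with an explicit $\epsilon>0$. The quiver may be wild, and neither a dense orbit nor a multiplicity-free weight is required. We also show that the zero sets of these semi-invariants have rational singularities. The results apply in particular to the determinant of any noncommutative polynomial in generic matrices.
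\end{abstract}

\section*{Introduction}

The $b$-functions of semi-invariants have been computed for many prehomogeneous vector spaces, see for instance \cite{skko}. For quivers, Sugiyama \cite{sugi} settled type $A$. L\H{o}rincz \cite{lor1} used reflection functors to treat all Dynkin quivers and the prehomogeneous dimension vectors of extended Dynkin quivers, and obtained further cases by slicing \cite{lor3}. All these computations need the weight to be multiplicity-free, for then the dual semi-invariant supplies the differential operator. For a wild quiver the Schofield semi-invariants $c^V$ typically move in families of the same weight, and there is no evident operator.

The model for the subject is Cayley's identity for a generic $h\times h$ matrix $\Delta$:
\begin{equation}\label{eq:cayley}
\det(\partial_\Delta)\,(\det\Delta)^{s+1}=(s+1)(s+2)\cdots(s+h)\,(\det\Delta)^s.
\end{equation}
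We show that this identity is universal. Let $Q$ be any quiver without oriented cycles, $\beta$ a dimension vector with positive entries, and $V$ a $\beta$-stable representation. There is an explicit $\epsilon>0$ such that on $\Rep(Q,N\beta)$, for all integers $1\le\kappa\le\epsilon N$,
\[
b_{c^V}(s)=(s+1)(s+2)\cdots(s+\kappa)\cdot b'(s),\qquad\text{where all roots of $b'$ are less than $-\kappa$.}
\]
Every non-zero $c^V$ is a product of semi-invariants of stable representations. Theorem \ref{thm:main} gives the corresponding formula for all such products, in one and in several variables. For $Q$ and $\beta$ fixed, $1/\epsilon$ is polynomial in the total dimension of the stable factors. We do not determine the roots outside this range and have not optimized $\epsilon$. However, the range cannot grow faster than linearly in $N$ (Example \ref{ex:sharp}).

On the geometric side, we prove that the loci $\dim\Hom(V,W)\ge h$, for $h\le \epsilon N$, are irreducible of codimension $h^2$ with rational singularities, as are their intersections for several non-isomorphic stable $V$ (Theorem \ref{thm:rat}). In particular, for any prehomogeneous $\beta$ the nullcone in $\Rep(Q,N\beta)$ has rational singularities once $N$ is large. This nullcone was known to be an irreducible complete intersection \cite{rz} and to be reduced \cite{lor2}. Rational singularities were obtained in \cite{lor2} in special cases, such as codimension one orbit closures of Dynkin quivers.

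The theorems apply to $\det p(X_1,\dots,X_n)$, where $p$ is a noncommutative polynomial and the $X_j$ are generic $N\times N$ matrices. For irreducible $p$ and large $N$, Helton, Klep and Vol\v{c}i\v{c} \cite{hkv} proved that this polynomial is irreducible. We show that it has rational singularities and that its $b$-function has the form above (Corollary \ref{cor:free}). For $N=1$ it is an arbitrary commutative polynomial.

On a large open set $c^V$ is locally a generic determinant, as for theta divisors of general curves (cf. \cite{kempf}). The difficulty is to show that the complement, whose singularities we do not control, creates no roots near $0$. We use the method of Kashiwara \cite{kashi}, as refined by Lichtin \cite{lichtin} and Gyoja \cite{gyoja2}. A full log resolution would introduce spurious roots. We therefore construct a partial resolution that leaves a generic determinant unresolved and extracts only divisors of large discrepancy. The construction is a matrix form of Hensel's lemma; compare the use of the ideal $(f)+J_f^2$ in \cite{cm}. The discrepancies come from a count of jets modelled on the moment method for random matrices \cite{wood} (see \cite{ck,eps} for polynomials and words in random matrices). Jets were used to prove rational singularities for quiver moment maps in \cite{budur}, and to compare determinantal hypersurfaces with their incidence varieties in \cite{bm}.

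Section \ref{sec:b} recalls what we need about $b$-functions.

Section \ref{sec:bir} gives a criterion for extending a functional equation across a hypersurface.

Section \ref{sec:quiv} introduces the semi-invariants, counts jets, and proves the results on zero sets.

Section \ref{sec:res} constructs the partial resolution.

Section \ref{sec:main} proves the main theorem. It then treats noncommutative polynomials and the poles of Igusa's zeta function, and ends with examples.

\begin{notation}
Varieties are over $\CC$, and $\NN=\{0,1,2,\dots\}$. The zero set of an ideal $\mathfrak a$ is $\VV(\mathfrak a)$. For $h,m\in\NN$ and $\ul m\in\NN^r$ we put
\[
[s]^m_h=\prod_{l=1}^h\prod_{j=0}^{m-1}(ms+l+j),\qquad
\gamma_{\ul m,h}(\ul s)=\prod_{i=1}^r\prod_{l=1}^h\prod_{j=0}^{m_i-1}(s_i+l+j).
\]
The first symbol is that of \cite{lor1}. Note that $\gamma_{\ul m,h}(m_1s,\dots,m_rs)=\prod_i[s]^{m_i}_h$. For arcs we use $R=\CC[[z]]$, $\KK=\CC((z))$ and $R_m=R/(z^m)$. The symbol $\dim$ always refers to dimension over $\CC$.
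\end{notation}

\section{$b$-functions}\label{sec:b}

Let $Z$ be a smooth variety with sheaf of differential operators $\DD=\DD_Z$, and let $\ul f=(f_1,\dots,f_r)$ be non-zero regular functions. Write $\fs=\prod f_i^{s_i}$. For $\ul m\in\NN^r$, the \emph{Bernstein--Sato ideal} $\mathcal B_{\ul m}(\ul f)$ consists of the polynomials $b(\ul s)$ such that
\[
b(\ul s)\,\fs\in\DD[\ul s]\cdot\ul f^{\ul s+\ul m}.
\]
For a single function $f$ and $m=1$, its monic generator is the \emph{$b$-function} $b_f(s)$. We write $b$-functions up to a non-zero scalar.

Asking for the equation only near a point gives the local ideal and the local $b$-function. A polynomial lies in the global ideal if and only if it lies in all the local ones. The local ideals do not change if we multiply the $f_i$ by units, change \'etale coordinates, or add variables on which the $f_i$ do not depend.

\begin{lemma}\label{lem:det}
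Suppose that near $y\in Z$ each $f_i$ is a unit times $\det\Delta_i$, where $\Delta_i$ is an $h_i\times h_i$ matrix. Suppose that the entries of all the $\Delta_i$ vanish at $y$ and form part of a coordinate system. Then $\gamma_{\ul m,h}$ lies in the local ideal at $y$ for every $h\ge\max h_i$, and the local $b$-function of $\ul f^{\ul m}$ at $y$ is $\prod_i[s]^{m_i}_{h_i}$.
\end{lemma}

\begin{proof}
The first claim follows by iterating (\ref{eq:cayley}). The polynomial $\prod(\det\Delta_i)^{m_i}$ is a semi-invariant of a reductive prehomogeneous vector space. By \cite[Lemma 2.5.3, Corollary 2.5.10]{gyoja1}, its local $b$-function at the origin is the factor produced by the dual operator $\prod\det(\partial_{\Delta_i})^{m_i}$. This factor is $\prod_i[s]^{m_i}_{h_i}$ by (\ref{eq:cayley}).
\end{proof}

The next lemma is how we will recognize generic determinants.

\begin{lemma}\label{lem:schur}
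Let $S_1,\dots,S_r$ be square matrices of functions near $y\in Z$, and let $y_1,\dots,y_p$ be part of a coordinate system at $y$. Suppose that the map
\[
\xi\longmapsto(\xi(S_i))_i\in\bigoplus_i\Hom(\ker S_i(y),\coker S_i(y))
\]
is surjective on the tangent vectors $\xi$ at $y$ that kill $y_1,\dots,y_p$. Then near $y$, invertible row and column operations turn each $S_i$ into $I\oplus\Delta_i$ with $\Delta_i(y)=0$. The $y_j$ and the entries of all the $\Delta_i$ together form part of a coordinate system.
\end{lemma}

\begin{proof}
Take for $\Delta_i$ the Schur complement of a maximal submatrix of $S_i$ that is invertible at $y$. The displayed map is then the differential of $(\Delta_i)_i$ at $y$.
\end{proof}

\section{$b$-functions under birational maps}\label{sec:bir}

Fix an integer $\kappa\ge1$. We call a polynomial in $\ul s$ and $t$ \emph{remote} if it is a product of factors
\[
a_1s_1+\dots+a_rs_r+ct+\nu,\qquad a_i,c,\nu\in\NN,\quad \nu>\kappa(a_1+\dots+a_r).
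\]
Remote polynomials remain remote under the substitutions $t\mapsto t+1$ and $t\mapsto0$.

Let $Z,\ul f$ be as before. Let $g$ be a non-zero regular function and $\omega$ a non-zero regular top form on $Z$. We say that $(\ul f,g,\omega)$ has \emph{property} (R) if there is a remote $b$ such that, on writing $\omega=w\,dx$ in local coordinates,
\[
b(\ul s,t)\,w\fs g^t\in\DD[\ul s,t]\cdot w\fs g^{t+1}.
\]
This property is local on $Z$. Its purpose is the following.

\begin{lemma}\label{lem:extend}
Let $Z$ be affine, let $\omega$ vanish nowhere, and assume {\rm(R)}. If $b_0(\ul s)$ lies in the ideal $\mathcal B_{\ul m}(\ul f)$ of the open set $\{g\ne0\}$, then $b'b_0$ lies in the ideal $\mathcal B_{\ul m}(\ul f)$ of $Z$ for some remote $b'(\ul s)$.
\end{lemma}

\begin{proof}
Clearing denominators gives $b_0\,g^l\fs\in\DD[\ul s]\ul f^{\ul s+\ul m}$ for some $l$. Applying (R) $l$ times and setting $t=0$ gives $b'\fs\in\DD[\ul s]\,g^l\fs$ with $b'$ remote.
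\end{proof}

Part (a) of the next lemma is the argument of \cite{kashi,lichtin,gyoja2}, applied to the exponent $t$ alone.

\begin{lemma}\label{lem:descent}
Property {\rm(R)} holds on $Z$ in each of the following cases.
\begin{itemize}
\item[(a)] It holds for the pull-backs of $\ul f,g,\omega$ under a projective birational morphism $\pi:Y\to Z$ with $Y$ smooth.
\item[(b)] It holds for $\ul f,g,\omega\wedge d\psi$ on an open subset of $Z\times\Psi$ that surjects onto $Z$. Here $\Psi$ is an affine space with volume form $d\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\mathcal M$ be the constant sheaf $\CC(Z)[\ul s,t]\fs g^t\omega$. It is a right module over differential operators on either variety. Let $\tau$ be its automorphism $t\mapsto t+1$. Let $\mathcal N_Z$ and $\mathcal N_Y$ be the submodules generated by $\fs g^t\omega$ over $\DD_Z[\ul s,t]$ and $\DD_Y[\ul s,t]$. Both are stable under $\tau$, and (R) on $Y$ says that $b\mathcal N_Y\subset\tau\mathcal N_Y$. Thus $\tau$ and $\tau^{-1}b$ are $\DD_Y$-linear endomorphisms of $\mathcal N_Y$.

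Since $\pi$ is projective, $\mathcal H^0\pi_+\mathcal N_Y$ is coherent over $\DD_Z[\ul s,t]$. Restriction to the generic point maps it to $\mathcal M$; let $\mathcal N'$ be the image. The generator of $\mathcal N_Y$, tensored with $1\in\DD_{Y\to Z}$, gives a section of the direct image that maps to $\fs g^t\omega$. So $\mathcal N_Z\subset\mathcal N'$. By functoriality, $\tau\mathcal N'\subset\mathcal N'$ and $b\mathcal N'\subset\tau\mathcal N'$.

The increasing chain of submodules $\mathcal N'\cap\tau^{-j}\mathcal N_Z$ stabilizes, say at $j=l$. Hence $\tau^{l+1}\mathcal N'\cap\mathcal N_Z\subset\tau\mathcal N_Z$, and
\[
b(\ul s,t)\,b(\ul s,t+1)\cdots b(\ul s,t+l)\,\mathcal N_Z\subset\tau^{l+1}\mathcal N'\cap\mathcal N_Z\subset\tau\mathcal N_Z.
\]

(b) In a functional equation near $(y,\psi_0)$, write the derivatives on the right, discard the terms involving $\partial_\psi$, and set $\psi=\psi_0$. The result is a functional equation near $y$.
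\end{proof}

\begin{lemma}\label{lem:monomial}
Suppose that each point of $Z$ has local coordinates, among them $y_1,\dots,y_p$ and possibly one called $u$, such that up to units
\[
f_i=f_i'\prod_jy_j^{a_{ij}},\qquad g=\prod_jy_j^{c_j}\ \text{ or }\ u\prod_jy_j^{c_j},\qquad\omega=\prod_jy_j^{\nu_j-1}\,dx.
\]
Suppose that the $f_i'$ are polynomials in the remaining coordinates and that $\nu_j>\kappa\sum_ia_{ij}$ for all $j$. Then {\rm(R)} holds.
\end{lemma}

\begin{proof}
The units can be absorbed by conjugating the operators. Apply $\prod_j\partial_{y_j}^{c_j}$, and also $\partial_u$ if $u$ occurs. This gives the required equation with factors $t+1$ and $\sum_ia_{ij}s_i+c_jt+\nu_j+l$ for $0\le l<c_j$.
\end{proof}

We will reach such coordinates by lifting vector fields to a resolution.

\begin{lemma}\label{lem:lift}
Let $\widehat Z$ be a possibly singular variety and $\mathfrak a\ne0$ an ideal sheaf. There is a projective birational morphism $Y\to\widehat Z$ with $Y$ smooth, which is an isomorphism over $\widehat Z_{\rm reg}\setminus\VV(\mathfrak a)$, such that:
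\begin{itemize}
\item[(a)] $\mathfrak a\OO_Y$ is invertible and is supported on a simple normal crossing divisor $E$, the preimage of $\VV(\mathfrak a)$;
\item[(b)] every local derivation of $\OO_{\widehat Z}$ that preserves $\mathfrak a$ lifts to a vector field on $Y$ tangent to $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the functorial resolution of $\widehat Z$, followed by the functorial principalization of $\mathfrak a$ \cite[Theorems 3.35, 3.36]{kollar}. A derivation preserving $\mathfrak a$ integrates to a local analytic flow preserving $\mathfrak a$. By functoriality the flow preserves all the successive centres, so it lifts to $Y$ (cf. \cite{gkk}). The lifted vector field preserves $\mathfrak a\OO_Y$ and is therefore tangent to $E$.
\end{proof}

\section{Semi-invariants of quivers and their zero sets}\label{sec:quiv}

Let $Q=(Q_0,Q_1)$ be a quiver without oriented cycles. An arrow $a$ goes from $ta$ to $ha$. For representations $V$ and $W$, the map
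\[
d^V_W:\bigoplus_{x\in Q_0}\Hom(V(x),W(x))\to\bigoplus_{a\in Q_1}\Hom(V(ta),W(ha)),\qquad
\phi\mapsto(\phi_{ha}V(a)-W(a)\phi_{ta})_a
\]
has kernel $\Hom_Q(V,W)$ and cokernel $\Ext_Q(V,W)$. If the Euler form $\langle\alpha,\beta\rangle=\sum_x\alpha_x\beta_x-\sum_a\alpha_{ta}\beta_{ha}$ vanishes on the two dimension vectors, then $c^V(W)=\det d^V_W$ is Schofield's semi-invariant \cite{scho}. These functions span the ring of semi-invariants \cite{dw,sv}.

Fix a dimension vector $\beta$ with positive entries, and put $\theta(V)=\langle\ul\dim\,V,\beta\rangle$. We call $V$ \emph{$\beta$-semistable} if $\theta(V)=0$ and $\theta(V')\ge0$ for all subrepresentations $V'$. A non-zero semistable $V$ is \emph{$\beta$-stable} if $\theta(V')>0$ for $0\ne V'\subsetneq V$. The semistable representations form an abelian category whose simple objects are the stable ones \cite{king}.

Suppose $c^V(W)\ne0$ for some $W$ of dimension $N\beta$. Then $\Ext_Q(V',W)=0$ for all $V'\subset V$, so $V$ is semistable. Let $V_i$ be its stable composition factors, with multiplicities $m_i$. A composition series makes $d^V_W$ block triangular, so up to a scalar
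\begin{equation}\label{eq:JH}
c^V=\prod_i(c^{V_i})^{m_i}.
\end{equation}

From now on $V_1,\dots,V_r$ are pairwise non-isomorphic $\beta$-stable representations. Let $d_i$ be the total dimension of $V_i$, and put
\begin{equation}\label{eq:eps}
d=\sum_id_i,\qquad C=d(1+|Q_1|d^2),\qquad\epsilon=\frac1{25\,C^2d^3\max_x\beta_x}.
\end{equation}
We fix integers $N,\kappa$ with $1\le\kappa\le\epsilon N$, and set $k=\lfloor N/(2Cd)\rfloor-1$. Then
\begin{equation}\label{eq:k}
\frac N{4Cd}\le k+1\le\frac N{2Cd},\qquad\kappa\le k.
\end{equation}

Let $\Ws=\bigoplus_x\CC^{N\beta_x}$, a $Q_0$-graded space, and let $X=\Rep(Q,N\beta)$. For $W\in X$ write $L_i(W):A_i\to B_i$ for $d^{V_i}_W$. Thus $A_i$ is the space of graded linear maps $V_i\to\Ws$. The spaces $A_i$ and $B_i$ have the same dimension $n_i\ge N$. Put $f_i=\det L_i=c^{V_i}$.

Everything rests on the following quantitative form of stability. The point is that $C$ does not depend on $M$.

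\begin{lemma}\label{lem:stab}
Let $M$ be a finite direct sum of copies of the $V_i$. Let $K\subset M$ be a subrepresentation with $\Hom_Q(V_i,K)=0$ for all $i$. Then $\dim K\le C\,\theta(K)$.
\end{lemma}

\begin{proof}
Call a subrepresentation of $M$ \emph{special} if it is semistable. Since $M$ is semisimple in the semistable category, special subrepresentations and the quotients by them are again sums of copies of the $V_i$. After dividing $M$ by a maximal special subrepresentation that meets $K$ trivially, we may assume that $K$ meets every non-zero special subrepresentation.

Choose a minimal special $M'$ with $K+M'=M$, and put $K'=K\cap M'$. Then $K/K'\cong M/M'$, so $\theta(K')=\theta(K)$. Write $M'=U_1\oplus\dots\oplus U_p$ with the $U_j$ stable, and let $K_j$ be the projection of $K\cap(U_1\oplus\dots\oplus U_j)$ to $U_j$. It contains $K\cap U_j$, so it is non-zero. If $K_j=U_j$, we could omit $U_j$ from $M'$, against minimality. Hence $\theta(K_j)\ge1$. The $K_j$ are the factors of a filtration of $K'$, so $p\le\theta(K)$ and $\dim K'\le d\,\theta(K)$.

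As $\Hom_Q(V_i,K)=0$, the space $\Hom_Q(V_i,K/K')$ embeds in $\Ext_Q(V_i,K')$, which has dimension at most $|Q_1|d_i\dim K'$. Therefore
\[
\dim K/K'=\sum_id_i\dim\Hom_Q(V_i,K/K')\le|Q_1|d^2\dim K'.\qedhere
\]
\end{proof}

We now count jets, using the following elementary bound.
\begin{itemize}
\item[$(*)$] If a finite-dimensional $R$-module has $\rho$ generators, its submodules of dimension $j$ form a variety of dimension at most $j\rho$.
\end{itemize}
Indeed, such a submodule is built in $j$ steps, each of which picks a line in the socle of a quotient. That socle has dimension at most $\rho$.

Let $G=(G_1,\dots,G_r)$ be $R_m$-modules, each generated by at most $k+1$ elements. Let $\mathcal H(G)$ be the variety of pairs $(W,\phi)$, where $W\in X(R_m)$ and the $\phi_i:G_i\to A_i\otimes R_m$ are injective $R$-linear maps with $L_i(W)\phi_i=0$. Such a pair gives an $R$-linear morphism of representations
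\[
\ev_\phi:M=\bigoplus_iV_i\otimes G_i\longrightarrow W,
\]
where $W$ has underlying module $\Ws\otimes R_m$. Let $\mathcal H_j(G)$ be the locus where $\dim\ker\ev_\phi=j$, and put $\Aut G=\prod_i\Aut_RG_i$.

\begin{lemma}\label{lem:count}
The variety $\mathcal H_0(G)$ is irreducible of dimension $m\dim X$, and
\[
\dim\mathcal H_j(G)\le m\dim X-\frac{jN}{2C}.
\]
The image of $\mathcal H_j(G)$ in $X(R_m)$ has codimension at least $\dim\Aut G+jN/(2C)$.
\end{lemma}

\begin{proof}
The kernel $K$ of $\ev_\phi$ is both an $R$-submodule and a subrepresentation. We have $\Hom_Q(V_i,M)=G_i$, and under this identification $\Hom_Q(V_i,K)=\ker\phi_i=0$. Lemma \ref{lem:stab} gives $\theta(K)\ge j/C$.

Fix $K$ and put $I=M/K$. Then $\phi$ amounts to an injective graded $R$-linear map $I\to\Ws\otimes R_m$. These maps form an open subset of a vector space of dimension $\sum_xN\beta_x\dim I(x)$. Given $\phi$, each $W(a)$ is prescribed on the submodule $I(ta)$. Since $R_m$ is self-injective, $W$ ranges over an affine subspace of codimension $\sum_aN\beta_{ha}\dim I(ta)$. So the pairs with kernel $K$ form a variety of dimension at most
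\[
m\dim X+N\theta(I)=m\dim X-N\theta(K)\le m\dim X-jN/C.
\]
The module $M$ is generated by $(k+1)d\le N/(2C)$ elements. By $(*)$, $K$ varies in a family of dimension at most $jN/(2C)$. This proves the inequality.

For $K=0$ injective maps exist because $N\ge(k+1)d$. Thus $\mathcal H_0(G)$ is an affine bundle over a non-empty open subset of a vector space, and has the stated dimension. Finally, $\Aut G$ acts freely on the fibres of $\mathcal H_j(G)\to X(R_m)$.
\end{proof}

Call $W\in X$ \emph{good} if $\dim\Hom_Q(V_i,W)\le k$ for all $i$ and the evaluation map $\bigoplus_iV_i\otimes\Hom_Q(V_i,W)\to W$ is injective.

\begin{lemma}\label{lem:good}
At a good point $W$, the hypothesis of Lemma \ref{lem:det} holds with $h_i=\dim\Hom_Q(V_i,W)$.
\end{lemma}

\begin{proof}
The derivative of $L_i$ in a direction $w\in X$ is $\phi\mapsto(-w(a)\phi_{ta})_a$. As evaluation is injective, we can choose $w$ so that these derivatives restrict to any prescribed maps $\ker L_i(W)\to B_i$, for all $i$ at once. Now apply Lemma \ref{lem:schur}.
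\end{proof}

For $\ul h\in\NN^r$, let $X_{\ul h}\subset X$ be the subscheme defined by the minors of size $n_i-h_i+1$ of $L_i$, for $i=1,\dots,r$. Its points are the $W$ with $\dim\Hom_Q(V_i,W)\ge h_i$ for all $i$.

\begin{theorem}\label{thm:rat}
If all $h_i\le k$, then $X_{\ul h}$ is reduced and irreducible of codimension $\sum h_i^2$, and has rational singularities. Its general point is good and satisfies $\dim\Hom_Q(V_i,W)=h_i$ for all $i$. In particular, the $f_i$ are distinct irreducible polynomials, and any subset of them defines a complete intersection with rational singularities.
\end{theorem}

\begin{proof}
First allow $h_i\le k+1$. Let $\mathcal I_{\ul h}\subset X\times\prod_i\Gr(h_i,A_i)$ be the scheme where each $L_i$ vanishes on the $i$-th subspace. It is the zero scheme of a section of a bundle of rank $\sum h_in_i$, with expected dimension $\delta=\dim X-\sum h_i^2$. Hence every component of the jet scheme $\mathcal I_{\ul h}(R_m)$ has dimension at least $m\delta$.

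Take $G_i=R_m^{h_i}$. Then $\mathcal H(G)\to\mathcal I_{\ul h}(R_m)$ is a torsor under $\Aut G$, a group of dimension $m\sum h_i^2$. By Lemma \ref{lem:count}, the image of $\mathcal H_0(G)$ is irreducible of dimension $m\delta$, and its complement has smaller dimension. So all jet schemes of $\mathcal I_{\ul h}$ are irreducible.

For $m=1$ this shows that $\mathcal I_{\ul h}$ is an irreducible local complete intersection of dimension $\delta$. The dense open set where evaluation is injective is an affine bundle over an open subset of the product of Grassmannians, so $\mathcal I_{\ul h}$ is reduced. A local complete intersection variety with irreducible jet schemes has rational singularities \cite[Theorem 0.1]{mus}. Hence $\mathcal I_{\ul h}$ has rational singularities.

Now let all $h_i\le k$, and let $\pi:\mathcal I_{\ul h}\to X_{\ul h}$ be the projection. Being determinantal and non-empty, $X_{\ul h}$ has dimension at least $\delta$. Raising one $h_i$ by $1$ gives a locus of dimension less than $\delta$, by the above. So a general point has coranks exactly $h_i$. It follows that $\pi$ is generically one-to-one and that a general point is good.

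For generic matrices, the derived direct image of the Koszul complex of the incidence variety is the structure sheaf of the determinantal variety \cite[Chapter 6]{wey}. The Koszul complex remains exact after pull-back to $X$, because $\mathcal I_{\ul h}$ has the expected dimension. By base change, $\mathbf R\pi_*\OO_{\mathcal I_{\ul h}}$ is the derived pull-back to $X$ of that structure sheaf. The first complex has no cohomology in negative degrees and the second has none in positive degrees. Hence $\mathbf R\pi_*\OO_{\mathcal I_{\ul h}}=\OO_{X_{\ul h}}$. So $X_{\ul h}$ is integral and normal, and $\pi$ is birational. Composing $\pi$ with a resolution of $\mathcal I_{\ul h}$ shows that $X_{\ul h}$ has rational singularities.
\end{proof}

\begin{corollary}
If $\beta$ is prehomogeneous, then for all large $N$ the common zero scheme of the non-constant semi-invariants on $\Rep(Q,N\beta)$ has rational singularities.
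\end{corollary}

\begin{proof}
Let $T$ be the generic representation of dimension $\beta$, so that $T^{\oplus N}$ is generic of dimension $N\beta$. Let $V_i$ be the simple objects of the category of those $V$ with $\Hom_Q(V,T)=\Ext_Q(V,T)=0$. The $c^{V_i}$ generate the ring of semi-invariants \cite[Theorem 4.3]{scho}. Each $V_i$ is semistable. A subrepresentation $V'\subset V_i$ has $\Ext_Q(V',T)=0$, so it lies in the same category if $\theta(V')=0$. Thus $V_i$ is stable, and Theorem \ref{thm:rat} applies.
\end{proof}

\section{A partial resolution}\label{sec:res}

We keep the notation of Section \ref{sec:quiv}. In four steps we construct maps
\[
Y\longrightarrow\Omega\longrightarrow\widetilde X\longrightarrow X
\]
to which Lemma \ref{lem:descent} applies, such that on $Y$ each $f_i$ is a monomial times a generic determinant.

\medskip\noindent\emph{Step 1: removing coranks above $k$.}
Let $\mathfrak m_{i,j}$ be the ideal of $j\times j$ minors of $L_i$, and put $\mathfrak m=\prod_i\mathfrak m_{i,n_i-k}$. Let $\widehat X$ be the blow-up of the product of the $\mathfrak m_{i,j}$ with $j\le n_i-k$. All these ideals are invertible on $\widehat X$. Gaussian elimination, with pivots that generate the ideal of the remaining entries, brings $L_i$ locally on $\widehat X$ to the form
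\begin{equation}\label{eq:smith}
\diag(\delta_{i,1},\dots,\delta_{i,n_i-k})\oplus e_iL_i'',\qquad\delta_{i,1}\mid\dots\mid\delta_{i,n_i-k}=e_i.
\end{equation}
Here $L_i''$ is a $k\times k$ matrix, and $\delta_{i,1}\cdots\delta_{i,j}$ generates $\mathfrak m_{i,j}\OO_{\widehat X}$. Put $e=e_1\cdots e_r$, which is defined locally up to a unit.

Let $\partial$ be a constant vector field on $X$. Since $\partial\,\mathfrak m_{i,j}\subset\mathfrak m_{i,j-1}$, we have $e\,\partial\,\mathfrak m_{i,j}\subset\mathfrak m_{i,j}\OO_{\widehat X}$ for $j\le n_i-k$. The local rings of $\widehat X$ are obtained by adjoining ratios of minors. So $e\partial$ is a derivation of $\OO_{\widehat X}$ that preserves these ideals.

Lemma \ref{lem:lift}, applied to their product, gives a smooth $\widetilde X$ and a projective map $\widetilde X\to X$ that is an isomorphism over $X\setminus\VV(\mathfrak m)$. The preimage $\widetilde E$ of $\VV(\mathfrak m)$ is a simple normal crossing divisor, and the $e\partial$ are vector fields tangent to $\widetilde E$.

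\medskip\noindent\emph{Step 2: approximate kernels.}
Let $\Psi=\bigoplus_i\Hom(\CC^k,B_i)$, with points $\psi=(\psi_i)$. Let $\Omega\subset\widetilde X\times\Psi$ be the open set where, for each $i$, the map $\psi_i$ is injective and the maximal minors of the composite of $L_i$ with $B_i\to B_i/\im\psi_i$ generate $\mathfrak m_{i,n_i-k}\OO$. It surjects onto $\widetilde X$: at a given point, let $\psi_i$ span the last $k$ basis vectors in (\ref{eq:smith}).

On $\Omega$ this composite has locally free image, by Cramer's rule. So its kernel is a subbundle $\mathcal A_i\subset A_i\otimes\OO$ of rank $k$. Define $S_i:\mathcal A_i\to\OO^k$ by $L_i|_{\mathcal A_i}=\psi_iS_i$. Then, up to a unit,
\begin{equation}\label{eq:split}
f_i=\delta_{i,1}\cdots\delta_{i,n_i-k}\cdot\det S_i.
\end{equation}

The $\mathcal A_i$ define a morphism $\Omega\to\Gamma=\prod_i\Gr(k,A_i)$. It is dominant, because generically $\mathcal A_i$ is the column span of $\Phi_i=L_i^{-1}\psi_i$. We also write $\mathcal A_i$ for the tautological bundles on $\Gamma$.

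\medskip\noindent\emph{Step 3: saturating the evaluation map.}
On $\Gamma$ consider the graded map
\[
\ev:\mathcal F=\bigoplus_iV_i\otimes\mathcal A_i\longrightarrow\Ws\otimes\OO.
\]
It is generically injective since $N\ge kd$. Let $\mathfrak d$ be its ideal of maximal minors. After blowing up $\mathfrak d$, the saturation of the image is a graded subbundle $\mathcal F'$ of $\Ws\otimes\OO$, and the determinant of $\mathcal F\to\mathcal F'$ generates $\mathfrak d$.

View $\mathcal F'$ inside $\mathcal F\otimes\CC(\Gamma)$. Let $\mathcal A_i'\subset\mathcal A_i\otimes\CC(\Gamma)$ be the sheaf generated by the coordinates of sections of $\mathcal F'$ with respect to a basis of $V_i$. Then
\[
\mathcal F\subset\mathcal F'\subset\bigoplus_iV_i\otimes\mathcal A'_i,
\]
with equality away from $\VV(\mathfrak d)$. After a further blow-up the $\mathcal A_i'$ are locally free. We obtain a projective map $\widetilde\Gamma\to\Gamma$ that is an isomorphism away from $\VV(\mathfrak d)$.

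Let $\widehat\Omega\subset\Omega\times\widetilde\Gamma$ be the closure of the graph of $\Omega\dashrightarrow\widetilde\Gamma$. On $\widehat\Omega$ we use local frames of $\mathcal A_i$ and $\mathcal A_i'$ pulled back from $\widetilde\Gamma$. Then $S_i$ is a $k\times k$ matrix, and so is the inclusion $T_i:\mathcal A_i\to\mathcal A_i'$. By construction $\mathcal A_i'/\mathcal A_i$ is a quotient of $(\mathcal F'/\mathcal F)^{d_i}$. So along any divisor over $\widehat\Omega$,
\begin{equation}\label{eq:T}
\ord\det T_i\le d_i\ord\mathfrak d.
\end{equation}

\begin{lemma}\label{lem:fields}
For any constant $k\times k$ matrices $\sigma_1,\dots,\sigma_r$ there is, locally on $\widehat\Omega$, a derivation $\xi$ of $\OO_{\widehat\Omega}$ with the following properties. It kills the functions pulled back from $\widetilde\Gamma$, preserves the ideal of $\widetilde E$, and satisfies
\[
\xi(S_i)=e\,\sigma_iT_i\qquad\text{for all }i.
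\]
\end{lemma}

\begin{proof}
View $\psi_i\sigma_i$ as a map $\mathcal A_i'\to B_i\otimes\OO$. For each arrow $a$, these maps together define a map
\[
\bigoplus_iV_i(ta)\otimes\mathcal A_i'\longrightarrow\Ws_{ha}\otimes\OO.
\]
Restrict it to the subbundle $\mathcal F'_{ta}$ of $\Ws_{ta}\otimes\OO$, and extend it locally to a map $-w(a)$ on all of $\Ws_{ta}\otimes\OO$. Then $w$ is a vector in $X$ with coefficients in $\OO_{\widehat\Omega}$. Let $\xi$ be the derivation of $\CC(X\times\Psi)$ given by $e$ times the derivative in the direction $w$, with $\psi$ held fixed. By construction,
\[
\xi(L_i)|_{\mathcal A_i}=e\,\psi_i\sigma_iT_i.
\]

The chosen frame of $\mathcal A_i$ is $\Phi_iS_i$. Therefore
\[
\xi(\Phi_i)=-L_i^{-1}\xi(L_i)\Phi_i=-e\,\Phi_i\,\sigma_iT_iS_i^{-1}.
\]
So $\xi$ does not move the column span of $\Phi_i$; that is, it kills $\CC(\Gamma)=\CC(\widetilde\Gamma)$. In particular it kills the frame of $\mathcal A_i$, and differentiating $L_i|_{\mathcal A_i}=\psi_iS_i$ gives the formula for $\xi(S_i)$.

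Finally, $\xi$ is an $\OO_{\widehat\Omega}$-linear combination of the fields $e\partial$ of Step 1. Hence it maps $\OO_\Omega$ into $\OO_{\widehat\Omega}$, and maps the ideal of $\widetilde E$ into its extension to $\widehat\Omega$. The local rings of $\widehat\Omega$ are localizations of rings generated by functions from $\Omega$ and $\widetilde\Gamma$, so $\xi$ preserves $\OO_{\widehat\Omega}$.
\end{proof}

\noindent\emph{Step 4: truncation.}
Let $\mathfrak c_i\subset\OO_{\widehat\Omega}$ be the ideal of maximal minors of the $2k\times k$ matrix
\[
\Sigma_i=\begin{pmatrix}S_i\\ eT_i\end{pmatrix}.
\]
It does not depend on the frames. For $\xi$ as in Lemma \ref{lem:fields} we have $\xi(e)\in(e)$ and $\xi(T_i)=0$. So the rows of $\xi(\Sigma_i)$ lie in the row module of $\Sigma_i$, and $\xi$ preserves $\mathfrak c_i$. It also preserves $\mathfrak d\OO_{\widehat\Omega}$.

Apply Lemma \ref{lem:lift} to the product of $\mathfrak d\OO_{\widehat\Omega}$, the ideal of $\widetilde E$, and the $\mathfrak c_i$. We obtain a smooth $Y$, projective and birational over $\Omega$, with a simple normal crossing divisor $E$. The ideals $\mathfrak m$, $\mathfrak d$ and $\mathfrak c_i$ become invertible on $Y$, with support in $E$. The map $Y\setminus E\to X\times\Psi$ is an open immersion. All the $\xi$ lift to vector fields tangent to $E$.

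\begin{proposition}\label{prop:local}
Let $y\in Y$, and let $y_1,\dots,y_p$ be equations of the components of $E$ through $y$. Near $y$, up to units,
\[
f_i=\det\Delta_i\cdot\prod_jy_j^{a_{ij}},
\]
where $\Delta_i$ is a square matrix of size at most $k$ that vanishes at $y$. The $y_j$ and the entries of all the $\Delta_i$ together form part of a coordinate system. Along each component of $E$,
\begin{equation}\label{eq:ordf}
\ord f_i\le n_i\ord e_i+k\ord e+d_i\ord\mathfrak d.
\end{equation}
\end{proposition}

\begin{proof}
Near $y$, some $k\times k$ submatrix $D_i$ of $\Sigma_i$ has a determinant that generates $\mathfrak c_i\OO_Y$. By Cramer's rule we can write
\[
S_i=S_i'D_i,\qquad eT_i=T_i'D_i
\]
with $S_i'$ and $T_i'$ regular. The rows of $S_i'$ and $T_i'$ together contain an identity matrix, so $T_i'(y)$ is injective on $\ker S_i'(y)$.

The rows of $D_i$ generate the row module of $\Sigma_i$. Hence $\xi(D_i)=J_iD_i$ with $J_i$ regular, and
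\[
\xi(S_i')=\sigma_iT_i'-S_i'J_i.
\]
The map $\ker S_i'(y)\to\coker S_i'(y)$ induced by $\xi(S'_i)$ is thus the one induced by $\sigma_iT_i'(y)$. By varying the $\sigma_i$ we obtain every tuple of such maps. The vectors $\xi(y)$ kill the $y_j$, so Lemma \ref{lem:schur} applies to the $S_i'$ and produces the $\Delta_i$.

By (\ref{eq:split}), $f_i$ is a unit times $\delta_{i,1}\cdots\delta_{i,n_i-k}\det D_i\det\Delta_i$. All the factors but the last are supported on $E$, and the last does not vanish on any component of $E$. Since $\det D_i$ divides $\det(eT_i)$, the inequality follows from (\ref{eq:smith}) and (\ref{eq:T}).
\end{proof}

Up to equivalence of matrices, $S_i'$ does not depend on the choices made. So we can stratify $Y$ by the components of $E$ containing a point and by the coranks of the $S_i'$. There are finitely many strata, and they are smooth: the stratum through $y$ is locally defined by the $y_j$ and the entries of the $\Delta_i$.

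\begin{proposition}\label{prop:disc}
Let $E'$ be a component of $E$, and let $\nu-1$ be the order along $E'$ of the Jacobian of $Y\to X\times\Psi$. Then
\[
\nu>\kappa\sum_i\ord_{E'}f_i.
\]
\end{proposition}

\begin{proof}
Write $\ord=\ord_{E'}$. Consider the arcs on $Y$ that meet a sufficiently small dense open subset of $E'$ transversally. By the change of variables formula (see \cite[Theorem 2.1]{elm}), their images $(W,\psi)$ form a cylinder $\mathcal C$ of codimension $\nu$ in the arc space of $X\times\Psi$. Along these arcs $f_i$, $e_i$ and $\mathfrak d$ vanish to orders $\ord f_i$, $\ord e_i$ and $\ord\mathfrak d$. We prove two inequalities:
\begin{equation}\label{eq:two}
\nu\ge(k+1)^2\ord e_i,\qquad\nu\ge\frac N{4C}\ord\mathfrak d.
\end{equation}

For the first, let $m=\ord e_i>0$. By (\ref{eq:smith}), the kernel of $L_i(W)$ modulo $z^m$ contains a free $R_m$-module of rank $k+1$. Apply Lemma \ref{lem:count} with $G_i=R_m^{k+1}$ and the other modules zero. As $\dim\Aut G=(k+1)^2m$, the inequality follows.

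For the second, assume $\ord\mathfrak d>0$ and let $j=\lceil\frac12\ord\mathfrak d\rceil$. Take an arc in $\mathcal C$ and put $F=\bigoplus_iV_i\otimes R^k$. The maps $\Phi_i=L_i^{-1}\psi_i$ combine to a graded injection $\Phi:F\otimes\KK\to\Ws\otimes\KK$. Since $\mathcal A_i$ is saturated,
\[
\Lambda_i:=\Phi_i^{-1}(A_i\otimes R)=S_i(\mathcal A_i)\subset R^k.
\]
Consider the lattices
\[
F_0=\bigoplus_iV_i\otimes\Lambda_i\ \subset\ F_1=F\cap\Phi^{-1}(\Ws\otimes R)\ \subset\ F_2=\Phi^{-1}(\Ws\otimes R).
\]
We have $\dim F_2/F_0=\ord\mathfrak d$. So $\dim F_1/F_0\ge j$ or $\dim F_2/F_1\ge j$. We bound the codimension of each of these two conditions.

\emph{The condition $\dim F_1/F_0\ge j$.} The module $G_i=R^k/\Lambda_i$ is generated by $k$ elements and has dimension at most $\ord f_i$, so only finitely many isomorphism types occur. The map $\Phi_i$ embeds it in $A_i\otimes\KK/R$. The image is killed by $L_i(W)$, because $L_i\Phi_i=\psi_i$ has entries in $R$. Choose $m\ge\max_i\ord f_i$ and identify $z^{-m}R/R$ with $R_m$. We obtain a point of $\mathcal H(G)$ whose evaluation map has kernel $F_1/F_0$. By Lemma \ref{lem:count}, $W$ lies in a cylinder of codimension at least $jN/(2C)$.

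\emph{The condition $\dim F_2/F_1\ge j$.} This implies the existence of a graded lattice $F'$ with
\begin{equation}\label{eq:lattice}
F'\cap F=F_1,\qquad\dim F'/F_1=j,\qquad\Phi(F')\subset\Ws\otimes R.
\end{equation}
Among all arcs on which the $f_i$ have the given orders, the existence of such an $F'$ is a constructible condition on a finite jet of $(W,\psi)$. Fix $W$, and let $\psi$ move in a coset
\[
\psi_i+L_i(W)\eta_i,\qquad\eta_i\in\Hom_R(R^k,A_i\otimes R).
\]
Then $\Phi$ is replaced by $\Phi+\eta$, where $\eta$ is an arbitrary graded $R$-linear map $F\to\Ws\otimes R$. The lattice $F_1$ does not change.

Any $F'$ as in (\ref{eq:lattice}) lies in $z^{-j}F_1$. By $(*)$, it varies in a family of dimension at most $jkd$. For fixed $F'$, the $\eta$ with $(\Phi+\eta)(F')\subset\Ws\otimes R$ form either the empty set or a coset of $\{\eta:\eta(F+F')\subset\Ws\otimes R\}$. This subspace has codimension
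\[
\sum_xN\beta_x\dim\bigl((F+F')/F\bigr)_x\ge jN.
\]
So the condition has codimension at least $j(N-kd)\ge jN/2$ in each coset. Hence it has at least this codimension in the arc space.

Thus $\mathcal C$ is covered by two cylinders of codimension at least $jN/(2C)$, which completes the proof of (\ref{eq:two}).

Now sum (\ref{eq:ordf}) over $i$. Using (\ref{eq:two}), (\ref{eq:k}), $r\le d$ and $\sum n_i\le Nd\max_x\beta_x$, we get
\[
\frac1\nu\sum_i\ord f_i\le\frac{\sum n_i+r^2k}{(k+1)^2}+\frac{4Cd}N
\le\frac{16C^2d^3\max_x\beta_x+4Cd^3+4Cd}N<\frac1{\epsilon N}\le\frac1\kappa.\qedhere
\]
\end{proof}

\section{$b$-functions of Schofield semi-invariants}\label{sec:main}

We can now prove the main result. By (\ref{eq:JH}), part (b) covers every non-zero Schofield semi-invariant $c^V$ with $V\neq0$.

\begin{theorem}\label{thm:main}
Let $Q$ be a quiver without oriented cycles and $\beta$ a dimension vector with positive entries. Let $V_1,\dots,V_r$ be pairwise non-isomorphic $\beta$-stable representations, and define $\epsilon$ by (\ref{eq:eps}). Let $N,\kappa$ be integers with $1\le\kappa\le\epsilon N$. Put $f_i=c^{V_i}$ on $\Rep(Q,N\beta)$, and let $0\ne\ul m\in\NN^r$.
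\begin{itemize}
\item[(a)] Every element of $\mathcal B_{\ul m}(\ul f)$ is divisible by $\gamma_{\ul m,\kappa}(\ul s)$. The ideal contains $\gamma_{\ul m,\kappa}(\ul s)$ times a product of factors $\sum a_is_i+\nu$, with $a_i,\nu\in\NN$ and $\nu>\kappa\sum a_i$.
\item[(b)] The $b$-function of $f=f_1^{m_1}\cdots f_r^{m_r}$ is
\[
b_f(s)=[s]^{m_1}_\kappa\cdots[s]^{m_r}_\kappa\cdot b'(s),
\]
where all roots of $b'$ are less than $-\kappa/\max_im_i$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\omega$ and $d\psi$ be the standard volume forms on $X$ and $\Psi$. We begin with an observation. Let $\mathfrak a$ be either $\mathfrak m$ on $X$, or $\mathfrak d$ on an affine open subset of $\Omega$. Let $g$ be a general linear combination of finitely many generators of $\mathfrak a$. On the corresponding part of $Y$, the divisor of $g$ is the sum of the divisor of $\mathfrak a$, which is supported on $E$, and a general member of a base-point-free linear system. By Bertini's theorem this member is transversal to all the strata defined after Proposition \ref{prop:local}. So, where it vanishes, its equation $u$ can be added to the coordinates of that proposition. The pull-back of $\omega\wedge d\psi$ vanishes only on $E$. By Proposition \ref{prop:disc} and Lemma \ref{lem:monomial}, the triple $(\ul f,g,\omega\wedge d\psi)$ has property (R) on this part of $Y$.

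We now extend Cayley's identity from the good points to all of $X$, in two stages.

Let $W\in X\setminus\VV(\mathfrak m)$, and choose an affine neighbourhood $\Omega'$ of a point $(W,\psi_0)\in\Omega$ that lies over $X\setminus\VV(\mathfrak m)$. Then $\Omega'$ is open in $X\times\Psi$. Take $g\in\mathfrak d$ as above. By Lemma \ref{lem:descent}(a), property (R) holds on $\Omega'$. At every point of $\Omega'$ the fibre of $\mathcal A_i$ contains $\ker L_i$. Where $g\ne0$, the evaluation map on these fibres is injective. So the points of $\{g\ne0\}$ lie over good points of $X$. By Lemmas \ref{lem:good} and \ref{lem:det}, $\gamma_{\ul m,k}$ lies in the Bernstein--Sato ideal of $\{g\ne0\}$. By Lemma \ref{lem:extend}, a remote multiple of $\gamma_{\ul m,k}$ (that is, its product with a remote polynomial) lies in the ideal of $\Omega'$. It therefore lies in the local ideal at $W$. By quasi-compactness, a single remote multiple works on all of $X\setminus\VV(\mathfrak m)$.

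Next take $g\in\mathfrak m$ as above. By Lemma \ref{lem:descent}, property (R) descends from $Y$ to $\Omega$, then to $\widetilde X$, and then to $X$. Since $\{g\ne0\}\subset X\setminus\VV(\mathfrak m)$, Lemma \ref{lem:extend} shows that a remote multiple of $\gamma_{\ul m,k}$ lies in $\mathcal B_{\ul m}(\ul f)$. The quotient $\gamma_{\ul m,k}/\gamma_{\ul m,\kappa}$ is itself remote. This proves the second assertion of (a).

Substituting $s_i=m_is$, we see that $b_f$ divides $\prod_i[s]^{m_i}_\kappa$ times a polynomial with roots of the form $-\nu/\sum a_im_i$. These roots are less than $-\kappa/\max m_i$. Conversely, by Theorem \ref{thm:rat} and Lemmas \ref{lem:good} and \ref{lem:det}, the local $b$-function of $f$ at a general point of $X_{(\kappa,\dots,\kappa)}$ is $\prod_i[s]^{m_i}_\kappa$. This proves (b).

Finally, let $b\in\mathcal B_{\ul m}(\ul f)$, and fix $i$ with $m_i>0$. Take a general point of $X_{\ul h}$, where $h_i=\kappa$ and the other entries are $0$. There the $f_l$ with $l\ne i$ are units. Give the variables $s_l$, $l\ne i$, arbitrary values and put $s_i=m_is$. By Lemma \ref{lem:det}, $[s]^{m_i}_\kappa$ divides the resulting polynomial. Hence $b$ is divisible by the factor of $\gamma_{\ul m,\kappa}$ that involves $s_i$. These factors are coprime for different $i$, which finishes (a).
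\end{proof}

Our first application is to the free algebra.

\begin{corollary}\label{cor:free}
Let $p\in\CC\langle x_1,\dots,x_n\rangle$ be non-constant. There is an $\epsilon>0$ with the following property. Let $1\le\kappa\le\epsilon N$, let $X_1,\dots,X_n$ be generic $N\times N$ matrices, and let $\det p(X_1,\dots,X_n)=\prod_ip_i^{m_i}$ be the factorization into distinct irreducible polynomials. Then each $p_i$ defines a hypersurface with rational singularities, and the $b$-function of $\det p(X_1,\dots,X_n)$ has the form given in Theorem \ref{thm:main}(b).

If $p$ is irreducible in the free algebra and $N$ is large, this $b$-function is $(s+1)\cdots(s+\kappa)$ times a polynomial with roots less than $-\kappa$.
\end{corollary}

\begin{proof}
We use three facts from \cite[Section 2]{hkv}. The polynomial $\det p(X_1,\dots,X_n)$ is non-constant for large $N$. It is irreducible for large $N$ if $p$ is irreducible. And there are square matrices $M_0,\dots,M_n$, independent of $N$, such that it equals $\det(M_0\otimes I+\sum_{j\ge1}M_j\otimes X_j)$ up to a non-zero scalar.

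Let $Q$ have two vertices and $n+1$ arrows $a_0,\dots,a_n$ from $1$ to $2$, and let $\beta=(1,1)$. The matrix $\sum_jM_ja_j$ is a map from a sum of copies of the projective $P_2$ to a sum of copies of $P_1$. It is injective, as otherwise $\det\sum_{j\ge0}M_j\otimes X_j$ would vanish identically for all $N$. If $V$ is its cokernel, this determinant is $c^V$ up to a scalar. Similarly $\det X_0=c^{V_0}$, where $V_0=\coker(a_0:P_2\to P_1)$. The representation $V_0$ is stable, since its proper subrepresentations are supported at the vertex $2$.

Let $V_1,\dots,V_r$ be the stable factors of $V$ other than $V_0$, with multiplicities $m_i$. We apply our results to the list $V_0,V_1,\dots,V_r$. The coordinates $X_0$ and $X_0^{-1}X_j$ identify $\{\det X_0\ne0\}$ with the product of $\GL_N$ and the space of $n$-tuples of matrices. In these coordinates the semi-invariant $c^{V_i}$ is a power of $\det X_0$ times $p_i:=c^{V_i}(I,X_1,\dots,X_n)$. By Theorem \ref{thm:rat}, the $p_i$ with $i\ge1$ are distinct irreducible polynomials defining hypersurfaces with rational singularities. By (\ref{eq:JH}), $\det p=\prod_{i\ge1}p_i^{m_i}$ up to a scalar.

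It follows that the $b$-function of $\det p$ divides that of $\prod_{i\ge1}(c^{V_i})^{m_i}$. A general point of $X_{(0,\kappa,\dots,\kappa)}$ has $\det X_0\ne0$, so the $b$-function is also divisible by $\prod_{i\ge1}[s]_\kappa^{m_i}$. Now apply Theorem \ref{thm:main}(b).
\end{proof}

The same partial resolution proves the strong monodromy conjecture, with multiplicities, in the corresponding half-plane.

\begin{corollary}
In Theorem \ref{thm:main}(b), suppose that the $V_i$ are defined over a number field. Let $\mathbb F$ be a non-archimedean completion of it, and let $\varphi$ be a locally constant function with compact support on $X(\mathbb F)$. If $\int\varphi\,|f|^s$ has a pole of order $\mu$ at $s_0$ with $\operatorname{Re}s_0\ge-\kappa/\max m_i$, then $\operatorname{Re}s_0$ is a root of $b_f$ of multiplicity at least $\mu$.
\end{corollary}

\begin{proof}
The construction of Section \ref{sec:res} can be carried out over the number field. Pull the integral back to $\widetilde X(\mathbb F)$. Split its support into finitely many compact open sets $O$, each admitting a non-empty compact open $O'\subset\Psi(\mathbb F)$ with $O\times O'\subset\Omega(\mathbb F)$. Up to a constant, the integral over $O$ equals the integral over the preimage of $O\times O'$ in $Y(\mathbb F)$, which is compact.

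By Proposition \ref{prop:local}, this is a finite sum of products of integrals of $|y_j|^{s\sum_im_ia_{ij}+\nu_j-1}$ and of $|\det\Delta_i|^{m_is}$ against test functions. The first kind has no poles in our half-plane, by Proposition \ref{prop:disc}. Let $q$ be the order of the residue field. The second kind becomes entire after multiplication by $\prod_{l=1}^k(1-q^{-m_is-l})$ \cite[Theorem 3.3]{gj}. Only factors with $l\le\kappa$ can vanish in the half-plane, and their zeros are simple. Each factor vanishing at $s_0$ gives its own factor $m_is+l$ of $b_f$ that vanishes at $\operatorname{Re}s_0$.
\end{proof}

We end with examples that show what the theorem gives and where it must stop.

\begin{example}
Take the irreducible polynomial $p=xy-yx$. For $N=2$, $\det(XY-YX)$ is, up to a scalar, the Gram determinant of the traceless parts of $X$ and $Y$, which are two vectors in $\CC^3$. Its $b$-function is $(s+1)^2(s+\frac32)^2$ (see \cite[Section 2]{lor3}). So it has a non-integral root, and the hypersurface does not have rational singularities. By Corollary \ref{cor:free}, for large $N$ the singularities are rational, and the roots in $[-\lfloor\epsilon N\rfloor,0)$ are the integers, each simple.
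\end{example}

\begin{example}\label{ex:sharp}
Let $Q$ be the Kronecker quiver with two arrows, let $\beta=(2,3)$, and let $V$ be the generic representation of dimension $(3,4)$, which is $\beta$-stable. By the computation in \cite[Section 4]{lor1}, on $\Rep(Q,N\beta)$ we have
\[
b_{c^V}(s)=\prod_{l=1}^{2N}(s+l)\cdot\prod_{l=N+1}^{3N}(2s+l)(2s+l+1).
\]
One of the roots $-(N+1)/2$ and $-(N+2)/2$ is not an integer. So the range in Theorem \ref{thm:main} has the correct order of growth in $N$.
\end{example}

\begin{remark}
The theorem cannot be extended from the $c^V$ to their linear combinations. Let $H$ be any non-constant homogeneous polynomial in $n$ variables. Then $H(\det X_1,\dots,\det X_n)$ is a semi-invariant of the Kronecker quiver with $n$ arrows, in dimension $(N,N)$. The map $(\det X_1,\dots,\det X_n)$ is smooth at tuples of matrices of corank one, and sends them to the origin. So the $b$-function of this semi-invariant is divisible by $b_H$ for every $N$.
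\end{remark}

\begin{thebibliography}{99}

\bibitem{bm} D.~Bath and M.~Musta\c{t}\u{a}, \emph{On singularities of determinantal hypersurfaces}, arXiv:2601.22072.

\bibitem{budur} N.~Budur, \emph{Rational singularities, quiver moment maps, and representations of surface groups}, arXiv:1809.05180.

\bibitem{ck} G.~Cheong and N.~Kaplan, \emph{Generalizations of results of Friedman and Washington on cokernels of random $p$-adic matrices}, arXiv:2201.08777.

\bibitem{cm} R.~Cluckers and M.~Musta\c{t}\u{a}, \emph{An invariant detecting rational singularities via the log canonical threshold}, preprint.

\bibitem{dw} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood--Richardson coefficients}, J. Amer. Math. Soc. \textbf{13} (2000), 467--479.

\bibitem{elm} L.~Ein, R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Contact loci in arc spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

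\bibitem{eps} D.~Ernst-West, D.~Puder and M.~Seidel, \emph{Word measures on $\GL_N(q)$ and free group algebras}, Algebra Number Theory \textbf{18} (2024).

\bibitem{gj} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{gkk} D.~Greb, S.~Kebekus and S.~J.~Kov\'acs, \emph{Extension theorems for differential forms and Bogomolov--Sommese vanishing on log canonical varieties}, Compos. Math. \textbf{146} (2010), 193--219.

\bibitem{gyoja1} A.~Gyoja, \emph{Theory of prehomogeneous vector spaces without regularity condition}, Publ. Res. Inst. Math. Sci. \textbf{27} (1991), 861--922.

\bibitem{gyoja2} A.~Gyoja, \emph{Bernstein--Sato's polynomial for several analytic functions}, J. Math. Kyoto Univ. \textbf{33} (1993), 399--411.

\bibitem{hkv} J.~W.~Helton, I.~Klep and J.~Vol\v{c}i\v{c}, \emph{Factorization of noncommutative polynomials and Nullstellens\"atze for the free algebra}, arXiv:1907.04328.

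\bibitem{kashi} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem{kempf} G.~Kempf, \emph{On the geometry of a theorem of Riemann}, Ann. of Math. \textbf{98} (1973), 178--185.

\bibitem{king} A.~D.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford \textbf{45} (1994), 515--530.

\bibitem{kollar} J.~Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem{lichtin} B.~Lichtin, \emph{Poles of $|f(z,w)|^{2s}$ and roots of the $B$-function}, Ark. Mat. \textbf{27} (1989), 283--304.

\bibitem{lor1} A.~C.~L\H{o}rincz, \emph{The $b$-functions of semi-invariants of quivers}, arXiv:1310.3691.

\bibitem{lor2} A.~C.~L\H{o}rincz, \emph{Singularities of zero sets of semi-invariants for quivers}, arXiv:1509.04170.

\bibitem{lor3} A.~C.~L\H{o}rincz, \emph{Decompositions of Bernstein--Sato polynomials and slices}, arXiv:1802.07760.

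\bibitem{mus} M.~Musta\c{t}\u{a}, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001), 397--424.

\bibitem{rz} Ch.~Riedtmann and G.~Zwara, \emph{On the zero set of semi-invariants for quivers}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 969--976.

\bibitem{skko} M.~Sato, M.~Kashiwara, T.~Kimura and T.~Oshima, \emph{Micro-local analysis of prehomogeneous vector spaces}, Invent. Math. \textbf{62} (1980), 117--179.

\bibitem{scho} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. \textbf{43} (1991), 385--395.

\bibitem{sv} A.~Schofield and M.~Van den Bergh, \emph{Semi-invariants of quivers for arbitrary dimension vectors}, Indag. Math. \textbf{12} (2001), 125--138.

\bibitem{sugi} K.~Sugiyama, \emph{$b$-Functions associated with quivers of type A}, Transform. Groups \textbf{16} (2011), 1183--1222.

\bibitem{wey} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

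\bibitem{wood} M.~M.~Wood, \emph{Random integral matrices and the Cohen--Lenstra heuristics}, Amer. J. Math. \textbf{141} (2019), 383--398.

\end{thebibliography}

\end{document}
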